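\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\large Strong comparison for conformal energies and Poincar\'e inequalities on the Menger sponge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $Q$-energy on an Ahlfors $Q$-regular space with a $(1,q)$-Poincar\'e inequality, where $2\le q\le Q<q+1$, we prove a strong comparison principle on half-spaces, \emph{without} a Harnack inequality for differences of solutions. The hypothesis is that the boundary contact set has dimension less than $2(Q-1)/q$. We apply it to the Menger sponge. If the sponge attains its Ahlfors regular conformal dimension $Q$, then some harmonic function has a degenerate minimum on a face, of dimension at least $2-2/Q$ and less than $Q-1$. Consequently, there exists $q>2$ such that no Ahlfors regular quasisymmetric image of the sponge supports a $(1,q)$-Poincar\'e inequality. The attainment problem itself, which corresponds to $q=Q$, is not settled here.
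\end{abstract}

\section{Introduction}

For a linear elliptic equation on $\mathbb{R}^d$, two ordered solutions that touch at an interior point coincide. This principle is the basis of reflection arguments, in which a solution is compared with its mirror image in order to obtain an exact symmetry. For the $p$-Laplacian with $p>2$, the difference of two solutions satisfies a degenerate linear equation, and no general Harnack inequality is available for it.

For a single solution, the theory of $p$-energies on fractals is now well developed. Murugan and Shimizu \cite{MS25} constructed $p$-energies on the Sierpi\'nski carpet for every $p>1$. The relations among the elliptic Harnack, Poincar\'e and cutoff Sobolev inequalities were clarified by Yang \cite{Yan25,Yan26} and Eriksson-Bique \cite{Eri26}. A main motivation for this theory is the attainment problem for the Ahlfors regular conformal dimension; see \cite{BK05,Kle06,KM23,MS25}. What is known for the two basic examples can be stated as follows.

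\begin{theorem}\label{thm_known}
For the Sierpi\'nski carpet and for the Menger sponge, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The Ahlfors regular conformal dimension is attained.
\item The space is quasisymmetric to an Ahlfors regular Loewner space.
\end{enumerate}
For the Sierpi\'nski carpet, both statements are false.
\end{theorem}

The equivalence follows from \cite{Tys98}, \cite[Section 4]{BK13} and \cite[Section 1.6]{CE23}. The last assertion answers \cite[Problem 6.2]{BK05}. It was proved very recently by Chen, Jiao and Qiu \cite{CJQ26} and by Wang, Wen and Zhou \cite{WWZ26}. Products of carpets and of sponges were treated earlier by Anttila and Eriksson-Bique \cite{AE26}. The following case of Kleiner's conjecture \cite[Conjecture 7.5]{Kle06} remains.

\begin{quote}
Is the Menger sponge quasisymmetric to an Ahlfors regular Loewner space?
\end{quote}

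Both proofs for the carpet compare a conjugate harmonic function with its reflection. They use planarity and the fact that the conformal dimension is less than $2$. The sponge has no conjugate functions, and its conformal dimension $Q$ exceeds $2$, so that differences of $Q$-harmonic functions are in the degenerate regime.

We do not answer the question. We prove a comparison principle that is valid in the degenerate regime, and we determine what it yields on the sponge. The principle says that a superharmonic function lying above a harmonic function $\ell$ with constant gradient cannot touch $\ell$ in $\{\ell>0\}$, unless its zero set on $\{\ell=0\}$ is large; see Theorem \ref{thm_comp}. Its proof is a nonlinear version of Carleman's convexity method \cite{Car33}, in which $\ell$ serves as the coordinate.

On the sponge, planarity is replaced by the choice of a point at which a harmonic function attains its minimum over a suitable union of cells. We show that attainment forces this minimum to be highly degenerate; see Theorem \ref{thm_min}. As a consequence, we exclude all Ahlfors regular metrics whose Poincar\'e exponent is below some number larger than $2$; see Corollary \ref{cor_PI}.

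Several ingredients are borrowed. The comparison with a mirror image is used on the carpet in \cite{CJQ26,WWZ26}. Harmonic blow-ups with Ahlfors regular energy measure appear in \cite[Proposition 1.2]{WWZ26}, following \cite{Che99,KM23,MS25}. The invariant energy is obtained by the method of Sullivan and Tukia; see \cite{Tuk86}.

The letters $c,C$ denote positive constants whose values may change from line to line. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. We write $a_+=\max\{a,0\}$.

\section{Statement of main results}

Let $(X,\theta,\mu)$ be a complete metric measure space and let $Q\ge2$. Balls $B(x,r)$ and distances $\dist$ refer to $\theta$. We say that \ref{eq_V} holds if
\begin{equation*}\label{eq_V}\tag*{V($Q$)}
\mu(B(x,r))\asymp r^Q\quad\text{for any }x\in X,\ 0<r<\diam X.
\end{equation*}
We say that \ref{eq_PI} holds if there exist $C,\lambda\ge1$ such that, for any ball $B=B(x,r)$ and any continuous $f$ with upper gradient $g$,
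\begin{equation*}\label{eq_PI}\tag*{PI($q$)}
\frac1{\mu(B)}\int_B|f-f_B|\dd\mu\le Cr\left(\frac1{\mu(\lambda B)}\int_{\lambda B}g^q\dd\mu\right)^{1/q},
\end{equation*}
where $f_B$ is the mean of $f$ on $B$. We call $X$ a Loewner space if \ref{eq_V} and PI($Q$) hold. Such a space is quasiconvex. For an open set $U$, let $\F(U)=C(U)\cap N^{1,Q}_{\mathrm{loc}}(U)$, and let $g_f$ be the minimal weak upper gradient of $f$; see \cite{HKST15}.

A Riemannian differential on a Loewner space is a linear operator $f\mapsto df$ from $N^{1,Q}_{\mathrm{loc}}$ to the measurable sections of a bundle of finite-dimensional inner product spaces. It is required to be local, to satisfy the Leibniz and chain rules, and to satisfy $|df|\asymp g_f$. It exists by \cite{Che99}. Put
$$A(\xi)=|\xi|^{Q-2}\xi,\qquad \Gamma(f)=|df|^Q\mu,\qquad \E(f;\varphi)=\int A(df)\cdot d\varphi\dd\mu.$$
We say that $f\in\F(U)$ is harmonic (resp.\ superharmonic) in $U$ if $\E(f;\varphi)=0$ (resp.\ $\ge0$) for any non-negative $\varphi\in\F(U)$ with compact support. Harmonic functions are quasiminimizers, hence satisfy the Harnack inequality and interior H\"older estimates \cite{KS01}.

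We say that $\ell$ is \emph{linear} if it is harmonic in $X$ and $\Gamma(\ell)$ satisfies \ref{eq_V}. In this case $\Gamma(\ell)\asymp\mu$. After replacing $\mu$ by $\Gamma(\ell)$ and rescaling the inner products, which changes neither $\Gamma$ nor $\E$, we may assume that $|d\ell|=1$ a.e. In particular, $\ell$ is Lipschitz.

Our first result is the following comparison principle.

\begin{theorem}\label{thm_comp}
Let $X$ be unbounded. Assume \ref{eq_V} and \ref{eq_PI}, where $2\le q\le Q<q+1$. Let $\ell$ be linear, let $\Omega=\{\ell>0\}$, and let $w\in\F(\Omega)$ be superharmonic with $w\ge\ell$. Assume that there exist $o\in X$, $C,M>0$ and $D<2(Q-1)/q$ such that
\begin{equation}\label{eq_contact}
\mu\big(\{x\in\Omega\cap B(o,R):w(x)<t\}\big)\le Ct^{Q-D}R^M\quad\text{for any }0<t\le1\le R.
\end{equation}
Then $w>\ell$ in $\Omega$.
\end{theorem}

We now turn to the Menger sponge $K\subseteq[0,1]^3$. It is the attractor of the twenty maps $F_a(x)=(x+a)/3$, where $a\in\{0,1,2\}^3$ has at most one coordinate equal to $1$. Each face of $K$ is a standard Sierpi\'nski carpet. Its Ahlfors regular conformal dimension $Q$ is the infimum of the dimensions of the Ahlfors regular metrics quasisymmetric to the Euclidean metric. Since $K$ contains the product of an interval and two middle-thirds Cantor sets, we have, by \cite[Chapter 15]{Hei01},
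\begin{equation}\label{eq_Q}
2<1+\frac{\log4}{\log3}\le Q\le\frac{\log20}{\log3}<2.73.
\end{equation}
Let $q(K)$ be the infimum of all $q\in[1,Q]$ for which one of these metrics, with its Hausdorff measure, satisfies \ref{eq_PI}; here $\inf\emptyset=+\infty$. By \cite{Tys98}, such a metric has dimension exactly $Q$. By Theorem \ref{thm_known}, $Q$ is attained if and only if $q(K)<+\infty$.

A \emph{sponge} is a set $X\supseteq K$ with the following two properties. It is a union of translates $K+k$ with $k\in\mathbb{Z}^3$. Each bounded open subset of $X$ is mapped onto an open subset of $K$ by some map $x\mapsto3^{-n}(x+k)$. The $n$-cells of $X$ are the sets $F_{a_1}\circ\cdots\circ F_{a_n}(K)+k$ with $K+k\subseteq X$. A \emph{Loewner metric} on $X$ is a metric $\theta$, quasisymmetric to the Euclidean metric, whose Hausdorff measure $\mu$ satisfies \ref{eq_V} and PI($Q$). If $K$ has a Loewner metric, then all sponges carry a common self-similar $Q$-energy; see Proposition \ref{prop_energy}. Harmonicity on a sponge always refers to this energy.

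Let $h$ attain its minimum over a closed set $\Sigma$ at a point $v$. We define the \emph{dimension of the minimum} $D(h,\Sigma,v)$ as the infimum of all $D\ge0$ with the following property. There exist $C,r_0>0$ such that, for any $x\in B(v,r_0)$ and $0<t\le r\le r_0$, the set
$$\{z\in\Sigma\cap B(x,r):h(z)\le h(v)+t\}$$
can be covered by $C(r/t)^D$ balls of radius $t$.

\begin{theorem}\label{thm_min}
Assume that the Menger sponge attains its Ahlfors regular conformal dimension. Then there exist an unbounded sponge $X$ with a Loewner metric, a linear function $h$ on $X$, a finite union $\Sigma$ of coplanar faces of cells, and a minimum point $v$ of $h|_\Sigma$, such that
$$1<2-\frac2Q\le\frac{2(Q-1)}{\max\{q(K),2\}}\le D(h,\Sigma,v)<Q-1.$$
\end{theorem}

\begin{corollary}\label{cor_PI}
We have $q(K)>2$. That is, there exists $q>2$ such that no Ahlfors regular metric quasisymmetric to the Menger sponge satisfies \ref{eq_PI}.
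\end{corollary}

\begin{proof}
If $q(K)=+\infty$, take $q=Q$. Otherwise Theorem \ref{thm_min} gives $\max\{q(K),2\}>2$.
\end{proof}

\begin{remark}
The inequality $D(h,\Sigma,v)<Q-1$ is proved by compactness, so we obtain no explicit lower bound for $q(K)-2$. To prove non-attainment, it would suffice to show that the minimum constructed in Section \ref{sec_sponge} has dimension less than $2-2/Q$. We have not been able to do this.
\end{remark}

Section \ref{sec_comp} contains the proof of Theorem \ref{thm_comp}, and Section \ref{sec_sponge} that of Theorem \ref{thm_min}. The energy used in Section \ref{sec_sponge} is constructed in Section \ref{sec_energy}.

\section{Proof of Theorem \ref{thm_comp}}\label{sec_comp}

We need the following capacity estimate.

\begin{lemma}[{\cite[Theorem 5.9]{HK98}}]\label{lem_cap}
Assume \ref{eq_V} and \ref{eq_PI}, where $Q-1<q\le Q$. Then there exist $\Lambda\ge1$ and $c>0$ such that the following holds. Let $f\in\F(B(x,\Lambda\rho))$. Assume that $f\le0$ on a continuum in $B(x,\rho)$ of diameter at least $\rho/2$, and that $f\ge1$ on at least half of $B(x,\rho)$ in measure. Then
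$$\int_{B(x,\Lambda\rho)}g_f^q\dd\mu\ge c\rho^{Q-q}.$$
\end{lemma}

Suppose that $w(x_0)=\ell(x_0)$ for some $x_0\in\Omega$. After rescaling, we may assume that $\ell(x_0)=1$ and $o=x_0$, and that $e=d\ell$ satisfies $|e|=1$. We may also assume that $M\ge Q$ and $D\ge0$. Put
$$\delta=Q-1-D>\frac{(Q-1)(q-2)}{q}\ge0,\qquad B_R=B(x_0,R).$$
Let $t>0$ be small. All constants below are independent of $t$. In $\Omega$, define
$$\alpha=1-\frac t4,\qquad g=w-\alpha\ell,\qquad G=\Big(1-\frac gt\Big)_+,$$
$$\xi=dg,\qquad j=A(dw)-A(\alpha e),\qquad \ee=j\cdot\xi.$$
Since $g\ge t\ell/4$, we have $0\le G\le1$, and $G=0$ on $\{\ell\ge4\}$. For any non-negative $\varphi\in\F(\Omega)$ with compact support,
\begin{equation}\label{eq_super}
\int j\cdot d\varphi\dd\mu\ge0.
\end{equation}
With $\kappa=(Q-1)\alpha^{Q-2}$, we have the pointwise estimates
\begin{equation}\label{eq_point}
\ee\asymp|\xi|^2+|\xi|^Q,\qquad |j|\lesssim|\xi|+|\xi|^{Q-1},\qquad |j\cdot e-\kappa\,e\cdot\xi|\le C_1\ee.
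\end{equation}
The first two are the usual monotonicity and continuity estimates for $A$. The third follows from Taylor's formula at $\alpha e$ when $|\xi|\le1/2$, and from the first two when $|\xi|>1/2$. Fix an integer $k\ge8C_1+3$.

The key step bounds the set on which $w$ is close to $\ell$ at unit height by the size of the contact set at height $t$.

\begin{proposition}\label{prop_Carleman}
Let $r_0\in(0,1)$ be such that $1/2\le\ell\le3/2$ on $\overline{B_{r_0}}$. Then
\begin{equation}\label{eq_Carleman}
\mu\big(B_{r_0}\cap\{g<3t/4\}\big)\lesssim t^\delta,\qquad \int_{B_{r_0}\cap\{g<3t/4\}}\ee\dd\mu\lesssim t^{2+\delta}.
\end{equation}
\end{proposition}

\begin{proof}
For $R\ge1$, let $\eta$ be a Lipschitz cutoff function for $B_R\subseteq B_{2R}$ with $|d\eta|\lesssim1/R$. Put
$$V(R)=\int_{\Omega\cap B_R}G^k\dd\mu,\qquad m(R)=\mu\big(\Omega\cap B_{2R}\cap\{w<5t\}\big).$$
By (\ref{eq_contact}), $m(R)\lesssim t^{1+\delta}R^M$.

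Firstly, we estimate the energy at height $t$. Let $\zeta=\zeta_0(\ell)\eta$, where $0\le\zeta_0\le1$, $\zeta_0=1$ on $[t,2t]$, $\zeta_0=0$ outside $[t/2,3t]$, and $|\zeta_0'|\le2/t$. Taking $\varphi=(2t-g)_+\zeta^Q$ in (\ref{eq_super}) gives
$$\int_{\{g<2t\}}\zeta^Q\ee\dd\mu\lesssim\int_{\{g<2t\}}\zeta^{Q-1}\big(|\xi|+|\xi|^{Q-1}\big)\dd\mu.$$
On $\{g<2t,\ \zeta>0\}$ we have $w<5t$. Hence Young's inequality gives
\begin{equation}\label{eq_bottom}
\int_{\{g<2t,\ t\le\ell\le2t\}}\eta^Q\ee\dd\mu\lesssim m(R).
\end{equation}

Secondly, we use a test function that is concave in $\ell$ above height $2t$. Define $\chi$ on $(-\infty,4]$ by $\chi=0$ on $(-\infty,t]$ and
$$\chi'(s)=\frac{s-t}{t}\ \text{ on }[t,2t],\qquad \chi'(s)=1-\frac{s-2t}{8}\ \text{ on }[2t,4].$$
On $[2t,4]$ we have $1/2\le\chi'\le1$, $\chi''=-1/8$ and $\chi\ge t/2$. Below, $\chi$ and its derivatives are evaluated at $\ell$. Taking $\varphi=G^{k-1}\chi\eta^Q$ in (\ref{eq_super}) and using (\ref{eq_point}), we obtain
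\begin{equation}\label{eq_test}
\frac{k-1}{t}\int G^{k-2}\chi\eta^Q\ee\dd\mu\le I_1+I_2+I_3,
\end{equation}
where
$$I_1=\kappa\int G^{k-1}\chi'\eta^Q\,e\cdot\xi\dd\mu,\qquad I_2=C_1\int G^{k-1}\chi'\eta^Q\ee\dd\mu,$$
$$I_3=Q\int G^{k-1}\chi\eta^{Q-1}|j||d\eta|\dd\mu.$$

For $I_1$, note that $G^{k-1}\xi=-\frac tk\,d(G^k)$. Since $\ell$ is harmonic and $A(e)=e$, we have $\int e\cdot d(G^k\chi'\eta^Q)\dd\mu=0$. Therefore
\begin{align*}
I_1&=\frac{\kappa t}{k}\int G^k\big(\chi''\eta^Q+Q\chi'\eta^{Q-1}e\cdot d\eta\big)\dd\mu\\
&\le-\frac{\kappa t}{8k}\int_{\{\ell>2t\}}G^k\eta^Q\dd\mu+Cm(R)+\frac{Ct}{R}V(2R).
\end{align*}

In $I_2$, the integral over $\{t\le\ell\le2t\}$ is $\lesssim m(R)$ by (\ref{eq_bottom}). On $\{2t<\ell<4\}$ we have $\chi'\le2\chi/t$. By the choice of $k$, this part of $I_2$ is at most a quarter of the left side of (\ref{eq_test}).

For $I_3$, Young's inequality gives, for any $\varepsilon>0$,
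$$\frac1RG^{k-1}\eta^{Q-1}\big(|\xi|+|\xi|^{Q-1}\big)\le\frac\varepsilon tG^{k-2}\eta^Q\big(|\xi|^2+|\xi|^Q\big)+C_\varepsilon\left(\frac t{R^2}G^k+\frac{t^{Q-1}}{R^Q}G^{k+Q-2}\right).$$
Since $\chi$ is bounded, $I_3$ is at most a quarter of the left side of (\ref{eq_test}) plus $CtV(2R)/R$.

The integral of $G^k$ over $B_R\cap\{0<\ell\le2t\}$ is at most $m(R)$. Combining the estimates and dividing by $t$, we obtain
\begin{equation}\label{eq_iter}
V(R)+\frac1{t^2}\int_{\Omega\cap B_R}G^{k-2}\chi\ee\dd\mu\le C_2t^\delta R^M+\frac{C_2}{R}V(2R).
\end{equation}

Finally, fix $R_0\ge1$ with $C_2/R_0\le2^{-M-1}$. Since $V(R)\lesssim R^Q\le R^M$, iterating (\ref{eq_iter}) gives $V(R)\le2C_2t^\delta R^M$ for any $R\ge R_0$. Thus the left side of (\ref{eq_iter}) is $\lesssim t^\delta$ for $R=R_0$. On $B_{r_0}\cap\{g<3t/4\}$ we have $G\ge1/4$ and $\chi\gtrsim1$, which gives (\ref{eq_Carleman}).
\end{proof}

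\begin{proof}[Proof of Theorem \ref{thm_comp}]
Let $U$ be the component of $\{x\in\Omega:w-\ell<t/16\}$ that contains $x_0$. It is not relatively compact in $\Omega$. Indeed, otherwise $\varphi=(t/16-w+\ell)1_U$ would be a test function for both $w$ and $\ell$. The strict monotonicity of $A$ would then give $d\varphi=0$, hence $\varphi=0$, although $\varphi(x_0)>0$. So there exists a path $\gamma$ in $U\cap B_{r_0}$ from $x_0$ to the complement of $B_{r_0/2}$. On $\gamma$,
$$g=w-\ell+\frac{t\ell}{4}\le\frac t{16}+\frac{3t}8<\frac t2.$$

Define $\rho$ by $\rho^{Q-1}=Lt^\delta$, where $L$ is a large constant. For small $t$, we can choose $N\asymp1/\rho$ points $x_i\in\gamma$ such that the balls $B(x_i,\Lambda\rho)$ are disjoint and contained in $B_{r_0}$. By the first estimate in (\ref{eq_Carleman}), the set $\{g<3t/4\}$ fills more than half of $B(x_i,\rho)$ for at most $C/(L\rho)$ indices $i$. We fix $L$ so that this number is at most $N/2$.

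For each remaining index, apply Lemma \ref{lem_cap} to $f=\min\{4g/t-2,1\}$. Since $|\xi|^q\lesssim\ee$ by (\ref{eq_point}), summing over these indices gives
$$t^q\rho^{Q-1-q}\lesssim\int_{B_{r_0}\cap\{g<3t/4\}}|\xi|^q\dd\mu\lesssim t^{2+\delta}.$$
Hence $t^{q-2}\lesssim\rho^q\asymp t^{q\delta/(Q-1)}$. Letting $t\downarrow0$, we get $\delta\le(Q-1)(q-2)/q$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm_min}}\label{sec_sponge}

In this section we assume that $K$ has a Loewner metric. For a cell $C$, let $\theta(C)$ be its $\theta$-diameter. By quasisymmetry, $\mu(C)\asymp\theta(C)^Q$, and intersecting cells of equal or consecutive levels have comparable diameters. The boundary of a cell is porous, hence $\mu$-null.

A \emph{similarity} is a map $x\mapsto3^nPx+b$, where $n\in\mathbb{Z}$, $P$ is a signed permutation matrix and $b\in\mathbb{Z}[1/3]^3$. A \emph{folding} is a continuous map on a finite union of $n$-cells which maps each of them onto an $n$-cell by a similarity. We postpone the proof of the next result to Section \ref{sec_energy}.

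\begin{proposition}\label{prop_energy}
To every open subset $U$ of a sponge $X$, one can attach a space $\F(U)$ and measures $\Gamma(f)$, $f\in\F(U)$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For any Loewner metric $\theta$ on $X$, we have $\F(U)=C(U)\cap N^{1,Q}_{\mathrm{loc}}(U)$, and $\Gamma$ is given by a Riemannian differential. The constants in $|df|\asymp g_f$ are controlled by the quasisymmetry, regularity and Poincar\'e constants of $\theta$.
\item If a similarity $\phi$ maps $U$ onto an open subset $V$ of a sponge and $f\in\F(V)$, then $f\circ\phi\in\F(U)$ and $\Gamma(f\circ\phi)=\phi^*\Gamma(f)$.
\item If a folding $\pi$ is defined on $U$, $\pi(U)\subseteq V$ and $f\in\F(V)$, then $f\circ\pi\in\F(U)$.
\end{enumerate}
\end{proposition}

We begin with some properties of linear functions.

\begin{lemma}\label{lem_linear}
Let $h$ be linear on an unbounded Loewner space, and let $S=\{h=0\}$. Then, for any $x$ and $r$,
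\begin{equation}\label{eq_open}
\sup_{B(x,r)}h\ge h(x)+cr,\qquad\inf_{B(x,r)}h\le h(x)-cr,\qquad\dist(x,S)\lesssim|h(x)|.
\end{equation}
Moreover, there exists a measure $\nu$ on $S$ with $\nu(B(x,r))\asymp r^{Q-1}$ for any $x\in S$ and $r>0$.
\end{lemma}

\begin{proof}
By the Caccioppoli inequality and the regularity of $\Gamma(h)$, the oscillation of $h$ on any ball of radius $r$ is $\gtrsim r$. The Harnack inequality for $\sup_{B(x,r)}h-h$ and for $h-\inf_{B(x,r)}h$ gives the first two estimates. Together with quasiconvexity, they give the third.

Let $\nu$ be the Riesz measure of the subharmonic function $h_+$, that is, $\int\varphi\dd\nu=-\E(h_+;\varphi)$. It is supported on $S$, and a Lipschitz cutoff function gives $\nu(B(x,r))\lesssim r^{Q-1}$.

For the lower bound, let $x\in S$ and $B=B(x,r)$. Let $u$ be harmonic in $B$ with $u-h_+\in N^{1,Q}_0(B)$. Then $h_+\le u\lesssim r$. By (\ref{eq_open}) and the Harnack inequality, $u\gtrsim r$ on a ball $B(x,cr)$. Since $h$ is Lipschitz, $u-h_+\gtrsim r$ on a smaller ball of comparable radius. The Friedrichs inequality gives
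$$r^Q\lesssim\int_B|d(u-h_+)|^Q\dd\mu\lesssim\E(u;u-h_+)-\E(h_+;u-h_+)\lesssim r\nu(B).\qedhere$$
\end{proof}

Let $\theta$ be a Loewner metric on a sponge $X$, let $h$ be harmonic near a point $v$, and let $C_j$ be cells shrinking to $\{v\}$. Let $T_j$ be the homothety of positive ratio that maps $C_j$ onto $K$. Put
$$X_j=T_jX,\qquad\theta_j(x,y)=\frac{\theta(T_j^{-1}x,T_j^{-1}y)}{\theta(C_j)},\qquad h_j=\frac{h\circ T_j^{-1}-a_j}{\theta(C_j)},$$
where the constants $a_j$ are such that $\inf_K|h_j|$ is bounded.

\begin{lemma}[Blow-up]\label{lem_blowup}
Assume either that $h$ is linear, or that $v\in C_j$ for all $j$ and $v$ is a Lebesgue point of $\mathrm{d}\Gamma(h)/\mathrm{d}\mu$ with positive value. Then, along a subsequence, the following hold.
\begin{enumerate}[label=(\alph*)]
\item On each bounded set, $X_j$ eventually coincides with an unbounded sponge $X'$.
\item $\theta_j$ converges locally uniformly to a Loewner metric $\theta'$ on $X'$. If $\theta$ satisfies \ref{eq_PI}, then so does $\theta'$.
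\item $h_j$ converges locally uniformly to a linear function $h'$ on $(X',\theta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bounded set contains only finitely many patterns of unit cells, which gives (a). The metrics $\theta_j$ are normalized, uniformly quasisymmetric and uniformly regular. Hence (b) follows from the Arzel\`a--Ascoli theorem and the stability of \ref{eq_PI} under measured Gromov--Hausdorff convergence \cite[Theorem 3]{Kei03}.

Let $\mu_j$ be the Hausdorff measure of $\theta_j$. By Proposition \ref{prop_energy}(b), in the first case $\Gamma(h_j)\asymp\mu_j$. In the second case, $\Gamma(h_j)-a\mu_j\to0$ in total variation on bounded sets, where $a>0$ is the Lebesgue value. In both cases, the Poincar\'e inequality and the H\"older estimates give a locally uniform limit $h'$.

On a fixed bounded set, all $h_j$ with $j$ large are harmonic for the same energy. Testing the equations of $h_i$ and $h_j$ with $\eta^Q(h_i-h_j)$, where $\eta$ is a cutoff function, gives
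$$\int\eta^Q\dd\Gamma(h_i-h_j)\lesssim\sup_{\operatorname{supp}\eta}|h_i-h_j|\to0.$$
So $h'$ is harmonic, and $\Gamma(h_j)\to\Gamma(h')$ locally in total variation. Hence $\Gamma(h')$ satisfies \ref{eq_V}.
\end{proof}

\begin{lemma}\label{lem_exist}
There exist an unbounded sponge $X$, a Loewner metric $\theta$ on $X$, a linear function $h$, and exponents $q_n\le Q$ tending to $q(K)$, such that $\theta$ satisfies $\mathrm{PI}(q_n)$ for every $n$.
\end{lemma}

\begin{proof}
Choose Loewner metrics $\theta^{(n)}$ on $K$ that satisfy PI($q_n$), with $q_n\to q(K)$, and let $\mu^{(n)}$ be their Hausdorff measures. Let $H$ be the capacitary potential of two disjoint closed balls. It is harmonic outside these balls and has positive energy there. Since $\Gamma(H)\ll\mu^{(n)}$ for every $n$, there exists a point outside the balls which is a Lebesgue point with positive value for all the densities $\mathrm{d}\Gamma(H)/\mathrm{d}\mu^{(n)}$.

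Apply Lemma \ref{lem_blowup} at this point, with a diagonal subsequence. For each $n$, the normalizing factors $\theta^{(n)}(C_j)$ are comparable to $\Gamma(H)(C_j)^{1/Q}$ for large $j$. We therefore obtain one function $h$ which is linear for all the limit metrics. For each limit metric, the $Q$-th power of the distance between $x$ and $y$ is comparable to the $\Gamma(h)$-measure of the Euclidean ball with center $x$ and radius $|x-y|$. So the limit metrics are bi-Lipschitz equivalent, and each of them satisfies every PI($q_n$).
\end{proof}

Fix $X,\theta,h$ as in Lemma \ref{lem_exist}. We now choose $v$ and $\Sigma$. Consider the cell
$$K^*=F_{(1,0,0)}\circ F_{(1,2,2)}(K)\subseteq\left[\tfrac49,\tfrac59\right]\times\left[\tfrac29,\tfrac13\right]^2.$$
The eight cubes of the same size that surround it in the slab $\frac49\le x_1\le\frac59$ are all removed. So $K^*$ is attached to the rest of $X$ only along its two faces orthogonal to the first axis.

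We use affine coordinates in which $K^*$ becomes $K$. Let $v$ be a minimum point of $h$ on
$$E=K^*\cap\left\{\tfrac29\le x_1\le\tfrac79\right\},$$
and subtract a constant so that $h(v)=0$. By (\ref{eq_open}), $v$ is not an interior point of $E$ in $X$. By symmetry, we may assume that $v$ belongs to a second-level cell of $K^*$ in the layer $\frac19\le x_1\le\frac29$.

Let $O$ and $I$ be the unions of the second-level cells of $K^*$ that contain $v$ and lie, respectively, to the left and to the right of the plane $x_1=\frac29$. Then $O\cup I$ is a neighborhood of $v$ in $X$, and $h\ge0$ on $I$. Let
$$\Sigma=O\cap\left\{x_1=\tfrac29\right\}\subseteq I,\qquad O^-=O\setminus\Sigma,$$
and let $\sigma$ be the reflection in this plane. Call $i\in\{2,3\}$ \emph{exposed} if $v_i\in\{\frac19,\frac29\}+\frac13\mathbb{Z}$. In that case let $\sigma_i$ be the reflection in the plane $x_i=v_i$. Let $\mathcal{T}$ consist of $\sigma$ and the maps $\sigma\sigma_i$ with $i$ exposed.

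\begin{lemma}\label{lem_fold}
The set $I$ is the union of the sets $\tau(O)$, $\tau\in\mathcal{T}$, and these have no common cells. There exists a folding $\pi:I\to O$ with $\pi\circ\tau=\mathrm{id}$ for any $\tau\in\mathcal{T}$. Moreover,
\begin{equation}\label{eq_mid}
|\tau x-y|\ge\tfrac12|\tau x-x|\quad\text{for any }x,y\in O,\ \tau\in\mathcal{T}.
\end{equation}
\end{lemma}

\begin{proof}
The two layers on either side of the plane lie in the same first-level cells. Let $(b_1,b_2,b_3)$ be the second digit of a cell. In the left layer, $b_1=1$, so $b_2\ne1$ and $b_3\ne1$. In the right layer, $b_1=2$, so at most one of $b_2,b_3$ equals $1$.

A cell of $I$ with $b_2,b_3\ne1$ is the image under $\sigma$ of a cell of $O$. If a cell of $I$ has $b_i=1$, then $i$ is exposed, because $v$ also lies in a cell with $b_i\ne1$. This cell is then the image under $\sigma\sigma_i$ of a cell of $O$. Conversely, all these images are cells of $I$.

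If $i$ is exposed, then $O$ lies on one side of the plane $x_i=v_i$. Let $\pi$ fold the first coordinate, and each exposed coordinate, to the side of $O$. This is the required folding. Finally, $O$ lies in the half-space or wedge bounded by the reflecting planes of $\tau$. The point of this set nearest to $\tau x$ is the midpoint of $x$ and $\tau x$, which gives (\ref{eq_mid}).
\end{proof}

Define
$$\ell=-h,\qquad w=\min_{\tau\in\mathcal{T}}h\circ\tau\quad\text{on }O.$$
We say that a continuous function $u$ on an open set $U$ has the \emph{comparison property} if the following holds for any open $V\Subset U$: any function in $C(\overline V)$ that is harmonic in $V$ and at most $u$ on $\partial V$ is at most $u$ in $V$. This property passes to locally uniform limits. A function in $\F(U)$ with the comparison property is superharmonic; see \cite[Chapter 9 and Appendix B]{BB11}.

\begin{lemma}\label{lem_w}
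Near $v$, the function $w$ has the comparison property in $O^-$. For any $x\in O$ near $v$ and any $\tau\in\mathcal{T}$,
\begin{equation}\label{eq_w}
h(\tau x)\gtrsim\theta(x,\tau x)\gtrsim\theta(x,\sigma x)\gtrsim\dist(x,\Sigma)\gtrsim\ell(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $V\Subset O^-$ be open and close to $v$. Let $u\in C(\overline V)$ be harmonic in $V$ with $u\le w$ on $\partial V$. For $\varepsilon>0$, put $\psi=(u\circ\pi-h-\varepsilon)_+$ on the open set $\pi^{-1}(V)$. It has compact support there. By Proposition \ref{prop_energy}(c), $\psi\in\F(\pi^{-1}(V))$, and each $\psi\circ\tau$ belongs to $\F(V)$ and has compact support. Since cell boundaries are null sets, Proposition \ref{prop_energy}(b) gives
$$\E(u\circ\pi;\psi)=\sum_{\tau\in\mathcal{T}}\E(u;\psi\circ\tau)=0=\E(h;\psi).$$
By strict monotonicity, $\psi=0$. Letting $\varepsilon\downarrow0$, we get $u\le w$ in $V$.

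By (\ref{eq_mid}) and quasisymmetry, the ball $B(\tau x,c\,\theta(x,\tau x))$ misses $O$, hence lies in $I$. Since $h\ge0$ on this ball, (\ref{eq_open}) gives the first inequality in (\ref{eq_w}). The second follows from $|x-\sigma x|\le|x-\tau x|$ and quasisymmetry.

For $x\in O^-$, choose a cell $C(x)\subseteq O$ that contains $x$, has a face in $\Sigma$, and has side comparable to $|x-\sigma x|$. Then $\theta(C(x))\asymp\theta(x,\sigma x)$, which gives the third inequality. The last one holds because $h$ is Lipschitz and $h\ge0$ on $\Sigma$.
\end{proof}

Below we blow up along cells $C_j\subseteq O$ that have a face in $\Sigma$, always with $a_j=0$. On bounded sets, the images of $O,\Sigma,I$ under $T_j$ are eventually constant. We denote their limits by $O',\Sigma',I'$. Then $X'=O'\cup I'$ and $h'\ge0$ on $I'$.

\begin{proposition}\label{prop_upper}
We have $D(h,\Sigma,v)<Q-1$.
\end{proposition}

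\begin{proof}
Let $S=\{h=0\}$. Firstly, we claim that there exist $\varepsilon,r_1\in(0,1)$ such that
\begin{equation}\label{eq_porous}
\sup_{y\in S\cap B(x,r)}\dist(y,\Sigma)>\varepsilon r\quad\text{for any }x\in S\cap B(v,r_1),\ 0<r\le r_1.
\end{equation}
Otherwise (\ref{eq_porous}) fails for sequences $x_j\to v$, $r_j\to0$ and $\varepsilon_j\to0$. Blow up along cells $C_j$ with $\theta(C_j)\asymp r_j$ that contain a point of $\Sigma$ nearest to $x_j$. By the last estimate in (\ref{eq_open}), every zero of $h'$ is a limit of zeros of $h_j$. Hence there exists a ball $B'$, centered at a zero $x'\in\Sigma'$ of $h'$, in which all zeros of $h'$ lie in $\Sigma'$.

By (\ref{eq_open}), $h'$ takes negative values arbitrarily close to $x'$. So $h'$ is negative somewhere in a cell $C\subseteq O'\cap B'$ that has a face $\Phi\subseteq\Sigma'$. The set $C\setminus\Phi$ is connected. Indeed, by induction on $n$, the set $K\cap\{x_1\le1-3^{-n}\}$ is connected. Hence $h'<0$ on $C\setminus\Phi$. Since $h'\ge0$ on $\Phi$, we obtain $h'=0$ on $\Phi$.

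By Lemma \ref{lem_linear}, $(\Phi,\theta')$ then has Assouad dimension at most $Q-1$. It is quasisymmetric to the standard Sierpi\'nski carpet. By \cite[Theorem 14.16]{Hei01} and (\ref{eq_Q}), the Ahlfors regular conformal dimension of the carpet is therefore less than $1.73$. This contradicts the rigorous lower bound $1.765$ of Kwapisz \cite{Kwa20}, and (\ref{eq_porous}) follows.

Secondly, we deduce the covering estimate. Let $\nu$ be as in Lemma \ref{lem_linear}. For $x$ near $v$ and small $s\le r$, put
$$m(s)=\nu\big(\{y\in S\cap B(x,r+2s):\dist(y,\Sigma)<s\}\big).$$
Take a maximal $s$-separated subset $\{y_i\}_{i=1}^N$ of the set that defines $m(\varepsilon s/8)$. Then $m(\varepsilon s/8)\lesssim Ns^{Q-1}$. By (\ref{eq_porous}), there exist $y_i'\in S\cap B(y_i,s/4)$ with $\dist(y_i',\Sigma)>\varepsilon s/4$. The sets $S\cap B(y_i',\varepsilon s/8)$ are disjoint. They are counted by $m(s)$ but not by $m(\varepsilon s/8)$. Hence
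$$m(\varepsilon s/8)\le C\big(m(s)-m(\varepsilon s/8)\big).$$
Iterating, we obtain $\delta\in(0,Q-1)$ such that $m(s)\lesssim(s/r)^\delta r^{Q-1}$.

By (\ref{eq_open}), each $z\in\Sigma$ with $h(z)\le t$ is within distance $Ct$ of $S$. So a $t$-separated set of such points in $B(x,r)$ has at most $Cm(Ct)/t^{Q-1}\lesssim(r/t)^{Q-1-\delta}$ elements when $Ct\le r$. When $t$ is comparable to $r$, the same bound follows from \ref{eq_V}. Hence $D(h,\Sigma,v)\le Q-1-\delta$.
\end{proof}

\begin{proposition}\label{prop_lower}
If $\theta$ satisfies \ref{eq_PI} with $2\le q\le Q$, then $D(h,\Sigma,v)\ge2(Q-1)/q$.
\end{proposition}

\begin{proof}
Suppose that $D(h,\Sigma,v)<D<2(Q-1)/q$. Near $v$, the set $\{\ell>0\}$ is contained in $O^-$. Let
$$\beta=\liminf_{x\to v,\ \ell(x)>0}\frac{w(x)}{\ell(x)}.$$
By (\ref{eq_w}), $\beta>0$. By (\ref{eq_open}), for any small $r$ there exists $x\in B(v,r)$ with $\ell(x)\ge cr$. For this point, $w(x)\le h(\sigma x)\lesssim\theta(\sigma x,v)\lesssim r$. Hence $\beta<+\infty$.

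Choose $x_j\to v$ with $\ell(x_j)>0$ and $w(x_j)/\ell(x_j)\to\beta$. Let $C_j=C(x_j)$ be as in the proof of Lemma \ref{lem_w}. By (\ref{eq_w}), $\ell(x_j)\asymp\theta(C_j)$. Blow up along $C_j$, and put $\ell'=-h'$ and $\Omega'=\{\ell'>0\}$. Then $\Omega'\subseteq O'\setminus\Sigma'$. We may assume that $T_jx_j$ converges to a point $x'$, and then $x'\in\Omega'$.

Let $\tau\in\mathcal{T}$. The reflecting planes of $\tau_j=T_j\tau T_j^{-1}$ are planes of the integer grid. So, along a subsequence, either $\tau_j$ is a fixed map $\tau'$, or $\tau_j$ tends to infinity. The first alternative holds for $\tau=\sigma$. In the second alternative, $h_j\circ\tau_j\to+\infty$ locally uniformly on $O'$, by (\ref{eq_w}). Hence $w\circ T_j^{-1}/\theta(C_j)$ converges locally uniformly to
$$w'=\min_{\tau'}h'\circ\tau'.$$
By Proposition \ref{prop_energy}(c) and Lemma \ref{lem_w}, $w'$ belongs to $\F(\Omega')$ and is superharmonic. By the definition of $\beta$ and the choice of $x_j$,
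\begin{equation}\label{eq_touch}
w'\ge\beta\ell'\ \text{ in }\Omega',\qquad w'(x')=\beta\ell'(x').
\end{equation}

It remains to verify (\ref{eq_contact}). Both (\ref{eq_w}) and the covering property with exponent $D$ pass to the limit, where they hold at all points and all scales. If $x\in\Omega'$ and $w'(x)<t$, then (\ref{eq_w}) gives $z\in\Sigma'$ with $\theta'(x,z)\lesssim t$. Since $h'(x)<0$, we have $h'(z)\lesssim t$. Thus, for $t\le1\le R$, the set $\Omega'\cap B(x',R)\cap\{w'<t\}$ is covered by $C(R/t)^D$ balls of radius $Ct$. Its measure is $\lesssim t^{Q-D}R^D$.

By (\ref{eq_Q}), $Q<3\le q+1$. So Theorem \ref{thm_comp} applies to $\ell'$ and $w'/\beta$, and it contradicts (\ref{eq_touch}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_min}]
The upper bound is Proposition \ref{prop_upper}. For the lower bound, apply Proposition \ref{prop_lower} with $q=\max\{q_n,2\}$, where $q_n$ is as in Lemma \ref{lem_exist}, and let $n\to+\infty$. The remaining inequalities follow from $q(K)\le Q$ and $Q>2$.
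\end{proof}

\begin{remark}
The construction of (\ref{eq_touch}) does not use the assumption on $D$. Moreover, $w'$ and $\beta\ell'$ do not coincide on the component of $\Omega'$ that contains $x'$. Otherwise, by (\ref{eq_w}), the boundary of this component would lie in $\Sigma'$. Then $h'$ would vanish on a face, which was excluded in the proof of Proposition \ref{prop_upper}. Thus attainment would force the unrestricted strong comparison principle to fail for the $Q$-energy on sponges.
\end{remark}

\section{Proof of Proposition \ref{prop_energy}}\label{sec_energy}

We first describe the Sobolev space without reference to the metric. For the carpet, the analogous identification is \cite[Theorem 1.8]{MS25}. Let $f_C$ be the mean of $f$ on a cell $C$ with respect to the Euclidean Hausdorff measure. For $Y\subseteq X$, put
$$e_n(f;Y)=\sum|f_C-f_{C'}|^Q,$$
where the sum is over all pairs of intersecting $n$-cells $C,C'$ that both meet $Y$.

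\begin{lemma}\label{lem_discrete}
Let $\theta$ be a Loewner metric on a sponge, let $U$ be open, and let $f\in C(U)$.
\begin{enumerate}[label=(\alph*)]
\item If $f\in N^{1,Q}_{\mathrm{loc}}(U)$ and $Y\subseteq U$ is compact, then $\limsup_ne_n(f;Y)\lesssim\int_Yg_f^Q\dd\mu$.
\item If $V\Subset U$ is open and $\liminf_ne_n(f;V)<+\infty$, then $f\in N^{1,Q}_{\mathrm{loc}}(V)$ and $\int_Vg_f^Q\dd\mu\lesssim\liminf_ne_n(f;V)$.
\end{enumerate}
The constants depend only on the quasisymmetry, regularity and Poincar\'e constants of $\theta$.
\end{lemma}

\begin{proof}
(a) For an $n$-cell $C$, let $N(C)$ be its Euclidean neighborhood of radius $L3^{-n}$, where $L$ is a large constant. Put $b(C)=\int_{N(C)}g_f^Q\dd\mu$, and let $f^\mu_C$ be the $\mu$-mean of $f$ on $C$. If $C'$ is a child of $C$ or an intersecting $n$-cell, then PI($Q$), \ref{eq_V} and quasisymmetry give $|f^\mu_C-f^\mu_{C'}|^Q\lesssim b(C)$.

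Now telescope along the cells that contain a point of $C$, and average over that point with respect to the Euclidean Hausdorff measure. By H\"older's inequality,
$$|f_C-f_C^\mu|\lesssim\sum_{i\ge0}\Big(20^{-i}\sum_{C'}b(C')\Big)^{1/Q}\lesssim b(C)^{1/Q},$$
where the inner sum is over the $(n+i)$-cells in $C$. Here we used that the sets $N(C')$ of a given level lie in $N(C)$ and have bounded overlap. Summing over all pairs and letting $n\to+\infty$ gives (a).

(b) Take a partition of unity $\{\varphi_C\}$ indexed by the $n$-cells, such that $\varphi_C$ has $\theta$-Lipschitz constant $\lesssim1/\theta(C)$ and vanishes on all $n$-cells disjoint from $C$. Put $f_n=\sum_Cf_C\varphi_C$. On the interior of $C$,
$$g_{f_n}\lesssim\frac{1}{\theta(C)}\sum_{C'\cap C\ne\emptyset}|f_C-f_{C'}|.$$
Since $\mu(C)\asymp\theta(C)^Q$, the integral of $g_{f_n}^Q$ over any compact subset of $V$ is $\lesssim e_n(f;V)$ for large $n$. As $f_n\to f$ locally uniformly, (b) follows from the lower semi-continuity of the energy.
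\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_energy}]
Fix a Loewner metric on $K$. Let $\mu$ be its Hausdorff measure, and let $d$ be its Cheeger differential, with values in a finite-dimensional bundle $T^*$ normed so that $|df|=g_f$ \cite{Che99}.

Let $\phi:U\to V$ be a similarity between open subsets of $K$. It maps small cells to cells and preserves the sums $e_n$, up to a shift of $n$. By Lemma \ref{lem_discrete}, $f\mapsto f\circ\phi$ maps $\F(V)$ onto $\F(U)$, and
\begin{equation}\label{eq_quasi}
|d(f\circ\phi)|^Q\mu\asymp\phi^*\big(|df|^Q\mu\big),
\end{equation}
with constants independent of $\phi$. The distance function of the associated length metric satisfies $|df|\asymp1$. Applying (\ref{eq_quasi}) to it, for $\phi$ and for $\phi^{-1}$, we see that $J_\phi=\mathrm{d}(\phi^*\mu)/\mathrm{d}\mu$ exists and is positive a.e.

The fibers of $T^*$ are spanned a.e.\ by the differentials of countably many Lipschitz functions. Applying (\ref{eq_quasi}) to their rational linear combinations, we obtain, for a.e.\ $x$, a linear isomorphism $\phi^*:T^*_{\phi(x)}\to T^*_x$ with
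$$\phi^*df=d(f\circ\phi),\qquad|\phi^*\xi|\asymp J_\phi(x)^{1/Q}|\xi|.$$
There are countably many similarities, so these maps and their composition rules are defined outside a single invariant null set. For $\xi\in T^*_y$, put
$$\|\xi\|_y=\sup J_\phi(x)^{-1/Q}|\phi^*\xi|,$$
where the supremum is over all similarities $\phi$ between open subsets of $K$ and all points $x$ with $\phi(x)=y$. This is a measurable norm comparable to $|\cdot|$. By the composition rules, $\|\phi^*\xi\|_x=J_\phi(x)^{1/Q}\|\xi\|_{\phi(x)}$.

Replace $\|\cdot\|_y$ by the inner product norm whose unit ball is the John ellipsoid of the unit ball of $\|\cdot\|_y$. The John ellipsoid commutes with linear isomorphisms, so the last identity is preserved. The new norm is again measurable and comparable to $|\cdot|$. This defines $\Gamma$ on $K$, and $\Gamma(f\circ\phi)=\phi^*\Gamma(f)$.

On an arbitrary sponge, define $\F$, the differential and $\Gamma$ by transporting them from open subsets of $K$. By invariance, these definitions agree on overlaps, and (b) holds. Lemma \ref{lem_discrete}, applied to a Loewner metric on $X$ and to the fixed metric on $K$, shows that they have the same continuous Sobolev functions and comparable energy measures. Using distance functions as above, their reference measures are locally equivalent. This gives (a).

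Finally, a folding $\pi$ maps intersecting small cells to equal or intersecting cells, with bounded multiplicity. Hence $e_n(f\circ\pi;Y)\lesssim e_n(f;\pi(Y))$ for any compact $Y\subseteq U$ and large $n$. Now (c) follows from Lemma \ref{lem_discrete}.
\end{proof}

\end{document}
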